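\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gtil}{{\tilde{\mathfrak{g}}}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Baf}{B_{\mathrm{af}}}
\newcommand{\Dabs}{D^{\mathrm{abs}}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{Id}}

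\begin{document}

\title[Hecke actions by base change]{Hecke and braid group actions on matrix
factorizations by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on a smooth scheme $X$ in characteristic zero.
By a theorem of Arkhipov and Kanstrup, the affine Hecke category and the extended
affine braid group act on equivariant matrix factorizations of the moment map
potential on $\gtil\times T^*X$. We give a short proof. The zero locus of the
potential is a base change of $\gtil\to\g$, so the Hecke category acts on its
derived category, and the action passes to the singularity category.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{AK}. We begin with
its setting.

\subsection{The affine Hecke category and equivariant matrix factorizations}
Schemes are separated and of finite type over an algebraically closed field of
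characteristic zero. Let $G$ be a (connected) reductive group with Lie algebra
$\g$, and let $\nu:\gtil\to\g$ be the Grothendieck--Springer map. Put
$\St=\gtil\times_\g\gtil$. The affine Hecke category is $D^b\Coh^G(\St)$ with the
convolution product.

Let $X$ be a smooth $G$-scheme with moment map $\mu:T^*X\to\g^*$. Put
\[
Z=\gtil\times T^*X,\qquad w(y,\xi)=\langle\nu(y),\mu(\xi)\rangle .
\]
We write $\Dabs(\Coh^G(Z),w)$ for the absolute derived category of equivariant
coherent matrix factorizations of $w$. It is also denoted
$\operatorname{DMF}^G(Z,w)$.

\begin{thm}[{\cite[Theorems 1.1 and 4.1]{AK}}]\label{main}
Convolution makes $\Dabs(\Coh^G(Z),w)$ a module category over $D^b\Coh^G(\St)$.
The kernels of Bezrukavnikov and Riche generate an action on it of the extended
affine braid group $\Baf$.
\end{thm}

The module structure includes associativity and unit constraints satisfying the
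pentagon and triangle axioms. As in \cite{AK,BR}, a group action is a homomorphism
to the group of isomorphism classes of autoequivalences.

\subsection{The zero locus of the potential}
The function $w$ is pulled back from $\g\times T^*X$. Its derived zero locus
$i:Z_0\to Z$ is therefore of the form $\gtil\times_\g S$. The Hecke category acts
on sheaves on any such base change, for the same reason that it acts on itself.
This action commutes with $i_*$, so it preserves coherence. It commutes with $i^*$,
so it descends to the quotient by the image of $i^*$. That quotient is the
category of matrix factorizations.

The proof in \cite{AK} develops derived functors, base change and the projection
formula for factorizations. It then builds a second monoidal category, of
factorizations on $\gtil\times\gtil\times\g^*$ with a support condition, and shows
that a Koszul duality functor, defined on perfect dg-modules, is monoidal. We need
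none of these steps, and no perfectness assumption on kernels. Factorizations enter
through a single equivalence of categories, which has no monoidal structure to
respect.

We quote two results, both of which also underlie \cite{AK}: the standard formalism
of sheaves on dg-schemes, and the braid relations in $D^b\Coh^G(\St)$. Neither
involves a potential.

\subsection{Earlier work}
Bezrukavnikov and Riche \cite{BR} showed that their action persists under base
change. The idea of restricting a Fourier--Mukai functor to the zero fiber and
passing to singularity categories is that of Baranovsky and Pecharich \cite{BP},
who treat a single equivalence and flat potentials. Hirano \cite{Hi} proved an
equivariant version of their result by another method. Our argument combines the
ideas of \cite{BR} and \cite{BP}.

The equivalence we use, Proposition~\ref{orlov}, is a form of Orlov's theorem
\cite{Or}. See \cite{PV} for stacks, \cite{EP} for the quotient by the image of
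$i^*$, and \cite{Pr,Be,BRTV,Pi} for the derived zero locus. The folding functor
appears in \cite{Be,BRTV}. In the affine non-equivariant case, Lemma~\ref{fold} and
its use to prove the equivalence are due to Pippi \cite{Pi}. We need the
equivariant statement with $w$ allowed to vanish, as it does when $G$ acts
trivially on $X$. We prove it directly by comparing two filtrations. The complex
$C(L)$ used there is the Koszul dual of a Rees module, in the spirit of \cite{Po}.

\subsection{The structure of the paper}
Section~\ref{sBR} states the quoted results. Section~\ref{sMF} identifies matrix
factorizations with a quotient of the derived category of $Z_0$.
Section~\ref{sconv} treats convolution on a base change of $\gtil$.
Section~\ref{saction} proves Theorem~\ref{main} and gives a formula for the action.

\section{The kernels of Bezrukavnikov and Riche}\label{sBR}

From now on all (dg-)schemes, sheaves and morphisms are $G$-equivariant. For a
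dg-scheme $S$, let $D(S)$ be the derived category of quasi-coherent dg-modules, and
$D^b(S)$ the full subcategory of objects with bounded coherent cohomology. Functors
between these categories are derived, and so are fiber products. One may replace
$\gtil$ by the Koszul complex of its graph in $\g\times\gtil$, which is flat over
$\g$. Then all our fiber products over $\g$ are the naive ones and all diagrams of
dg-schemes commute strictly.

We use the following standard facts; see \cite[Sections 3 and 5]{BR} or
\cite[Proposition 3.10]{BFN}. The functor $f^*$ is monoidal and left adjoint to
$f_*$, and it is an equivalence if $f$ is a quasi-isomorphism. The projection map
and the base change map of a derived cartesian square,
\[
N\otimes f_*N'\to f_*(f^*N\otimes N'),\qquad g^*f_*\to f'_*g'^*,
\]
are isomorphisms. Both are defined by adjunction from the counit $f^*f_*\to\id$.

For dg-schemes $S_0,S_1,S_2$ over $\g$, convolution is the functor
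\begin{equation}\label{conv}
\begin{gathered}
D(S_0\times_\g S_1)\times D(S_1\times_\g S_2)\to D(S_0\times_\g S_2),\\
K*N=p_{02*}(p_{01}^*K\otimes p_{12}^*N),
\end{gathered}
\end{equation}
where the $p_{ab}$ are the projections from $S_0\times_\g S_1\times_\g S_2$.

The scheme $\St$ has codimension $\dim\g$ in the smooth variety $\gtil\times\gtil$
and is cut out by $\dim\g$ equations. Hence it agrees with the derived fiber
product. With all $S_r=\gtil$, formula \eqref{conv} is the product of the affine
Hecke category $D^b(\St)=D^b\Coh^G(\St)$; see \cite[Proposition 4.2.1]{BR}.

The group $\Baf$ is generated by elements $T_\alpha$, for simple roots $\alpha$,
and $\theta_x$, for characters $x$ of a maximal torus. Let $\St_\alpha\subset\St$
be the closure of the locus where the two Borel subgroups are in relative position
$s_\alpha$. Let $\Ocal(x)$ be the line bundle on $\gtil$ attached to $x$, and let
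$\Delta:\gtil\to\St$ be the diagonal.

\begin{thm}[{\cite[Theorems 1.3.2 and 1.6.1, Sections 4--5]{BR}}]\label{BR}
The assignment $T_\alpha\mapsto\Ocal_{\St_\alpha}$,
$\theta_x\mapsto\Delta_*\Ocal(x)$ defines a homomorphism from $\Baf$ to the group
of isomorphism classes of invertible objects of $(D^b(\St),*)$.
\end{thm}

\begin{rem}
In \cite{BR} the group is semisimple and simply connected. In general, take a
central isogeny $G'=G_{\mathrm{sc}}\times H\to G$ with $H$ a torus. The theorem for
$G'$ follows from that for $G_{\mathrm{sc}}$ by pull-back, since $H$ only
contributes a factor $\operatorname{Lie}H$ to $\St$ and central twists by its
characters. The Hecke category of $G$ is the full monoidal subcategory on which the
kernel of the isogeny acts trivially, so the relations hold there too.
\end{rem}

\section{Matrix factorizations}\label{sMF}

In this section $Z$ may be any $G$-scheme and $w$ any invariant function on it.

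\subsection{Definitions}
A \emph{factorization} is a $\mathbb Z/2$-graded coherent sheaf $\Mcal$ with an odd
endomorphism $\delta$ such that $\delta^2=w$. The category $\Dabs(\Coh^G(Z),w)$ is
the Verdier quotient of the homotopy category of factorizations by the thick
subcategory generated by totalizations of short exact sequences. Objects of that
subcategory are called \emph{absolutely acyclic}.

Let $i:Z_0\to Z$ be the derived zero locus of $w$. Its structure sheaf is
$\Ocal_Z[\epsilon]$, where $\deg\epsilon=-1$ and $d\epsilon=w$. So a \emph{module}
on $Z_0$ is a complex $(E,d)$ of quasi-coherent sheaves on $Z$ with an operator $s$
of degree $-1$ such that
\[
s^2=0,\qquad ds+sd=w .
\]
The functor $i_*$ forgets $s$. For a sheaf $N$, the module $i^*N$ consists of two
copies of $N$, in degrees $-1$ and $0$, with $d=w$ and $s=\id$.

Call $E$ \emph{finite} if $\bigoplus_nE^n$ is coherent. The category $D^b(Z_0)$ is
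the homotopy category of finite modules modulo the acyclic ones, by the usual
argument for complexes. Indeed, the truncations $\tau_{\le n}E$ are submodules,
which reduces the claim to bounded modules. In a bounded module with coherent
cohomology, any finite submodule lies in a quasi-isomorphic finite one. Its terms
are chosen by descending induction, each containing the image under $s$ of the one
before; this is possible because $ds=w-sd$.

\begin{defin}
Let $\Pcal\subset D^b(Z_0)$ be the thick subcategory generated by $i^*D^b(Z)$. The
\emph{singularity category} is $\Dsg(Z_0)=D^b(Z_0)/\Pcal$.
\end{defin}

\subsection{Folding}
A finite module $E$ folds to the factorization
\[
FE=\Bigl(\bigoplus\nolimits_nE^n,\ \delta=d+s\Bigr),
\]
graded by the parity of $n$. Conversely, a factorization $\Mcal$ gives a finite
module $U\Mcal$. It has $\Mcal^{\mathrm{odd}}$ in degree $-1$ and
$\Mcal^{\mathrm{even}}$ in degree $0$, and $d,s$ are the two components of
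$\delta$. Both functors preserve short exact sequences, $F$ preserves homotopies,
shifts and cones, and $FU=\id$.

\begin{lemma}\label{fold}
There is an isomorphism $E\simeq UFE$ in $\Dsg(Z_0)$, natural in the finite
module $E$.
\end{lemma}

\begin{proof}
By a \emph{filtration} $L$ of a factorization $\Mcal$ we mean coherent subsheaves
$L^n\subset\Mcal^{n\bmod2}$, $n\in\mathbb Z$, with $L^n\subset L^{n+2}$ and
$\delta L^n\subset L^{n+1}$, which are zero for $n\ll0$ and everything for $n\gg0$.
Define a module $C(L)$ by
\[
C(L)^n=L^{n-1}\oplus L^n,\qquad
d(x,y)=(wy-\delta x,\ \delta y-x),\qquad s(x,y)=(0,x).
\]
Note that $d(x,y)=(\delta z,z)$ with $z=\delta y-x$. This gives $d^2=0$, and the
identities $s^2=0$ and $ds+sd=w$ are immediate. It also shows that the cycles are
the pairs of the form $(\delta y,y)$, and that
\[
H^n(C(L))=\frac{\{y\in L^n:\delta y\in L^{n-1}\}}{\delta L^{n-1}+L^{n-2}}
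=H^n(\gr L).
\]
Here $\gr L$ is the bounded complex with terms $L^n/L^{n-2}$ and differential
induced by $\delta$. In particular $C(L)\in D^b(Z_0)$.

If $L\subset L'$ are two filtrations, then $C(L)\to C(L')$ is invertible in
$\Dsg(Z_0)$. Indeed, $L$ and $L'$ differ at finitely many indices. Enlarging $L$
one term at a time, from the highest index down, we may assume that they differ
only at the index $m$. Then $C(L')/C(L)$ consists of two copies of $N=L'^m/L^m$,
with $d=w$ and $s=\id$. This is $i^*(N[-m-1])\in\Pcal$.

A finite module $E$ gives the filtration $L_E^n=E^n\oplus E^{n-2}\oplus\cdots$ of
$FE$, with $\gr L_E=(E,d)$. The map
\[
E\to C(L_E),\qquad e\mapsto(se,e),
\]
commutes with $s$ because $s^2=0$, and with $d$ because $\delta e-se=de$. By the
computation of cohomology above, it is a quasi-isomorphism.

Finally, $L_E$ and $L_{UFE}$ are filtrations of the same factorization $FE=FUFE$.
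So we have natural maps, all invertible in $\Dsg(Z_0)$:
\[
E\to C(L_E)\to C(L_E+L_{UFE})\leftarrow C(L_{UFE})\leftarrow UFE. \qedhere
\]
\end{proof}

\begin{prop}\label{orlov}
The functor $F$ induces a triangulated equivalence
$\Dsg(Z_0)\simeq\Dabs(\Coh^G(Z),w)$, with inverse induced by $U$.
\end{prop}

\begin{proof}
In view of $FU=\id$ and Lemma~\ref{fold}, it suffices to show that both functors
descend to these categories.

A factorization is contractible if one component of $\delta$ is invertible, since
the inverse is a contracting homotopy. Hence $F(i^*N)$ is contractible for every
coherent sheaf $N$. If $E$ is finite and acyclic, each
$\tau_{\le n}E/\tau_{\le n-1}E$ has two terms and invertible $d$. So $FE$ is an
iterated extension of contractible factorizations, and is absolutely acyclic. Thus
$F$ descends to a triangulated functor on $\Dsg(Z_0)$.

Now regard $U$ as an additive functor to $\Dsg(Z_0)$. For a morphism $\phi$ of
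factorizations, Lemma~\ref{fold} gives
\begin{equation}\label{cone}
\Cone(U\phi)\simeq UF\Cone(U\phi)=U\Cone(\phi).
\end{equation}
So $U$ kills $\Cone(\id_\Mcal)$. Every null-homotopic map out of $\Mcal$ factors
through this cone, so $U$ is defined on the homotopy category. By \eqref{cone}, the
objects it kills form a thick subcategory. The totalization of a short exact
sequence $\Mcal_\bullet$ equals $FE$ for the acyclic module
$E=\Tot(U\Mcal_\bullet)$, and $UFE\simeq E\simeq0$. Hence $U$ kills all absolutely
acyclic objects. By \eqref{cone} again, it inverts every morphism with absolutely
acyclic cone, and so it descends.
\end{proof}

\section{Convolution}\label{sconv}

\subsection{The action on a base change}
The following lemma is well known (compare \cite[Section 4]{BR}). Its proof is the
one which makes the Hecke category monoidal. We include it for the sake of the
coherence axioms, using the standard device of $n$-fold products (compare
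\cite{He}).

\begin{lemma}\label{module}
For a dg-scheme $S$ over $\g$, convolution makes $D(\gtil\times_\g S)$ a module
category over $D(\St)$.
\end{lemma}

\begin{proof}
All products here are over $\g$. For $n\ge0$ and $K_r\in D(S_{r-1}\times S_r)$, use
the projections from $S_0\times\dots\times S_n$ to define
\[
[K_1,\dots,K_n]=p_{0n*}(p_{01}^*K_1\otimes\dots\otimes p_{n-1,n}^*K_n).
\]
Thus $[K_1,K_2]=K_1*K_2$, $[K]=K$, and the empty bracket is the unit
$\Delta_*\Ocal$. For $0\le a\le b\le n$, the map
\[
\pi:S_0\times\dots\times S_n\to
(S_0\times\dots\times S_a)\times(S_b\times\dots\times S_n)
\]
is a base change of $S_a\times\dots\times S_b\to S_a\times S_b$. Base change and
the projection formula for $\pi$ therefore give a natural isomorphism which erases
an inner bracket:
\[
[K_1,\dots,K_a,[K_{a+1},\dots,K_b],K_{b+1},\dots,K_n]
\xrightarrow{\ \sim\ }[K_1,\dots,K_n].
\]
The associativity constraint is
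$[[K_1,K_2],K_3]\simeq[K_1,K_2,K_3]\simeq[K_1,[K_2,K_3]]$, and the unit constraints
erase an empty bracket.

Let $B$ be any expression in $K_1,\dots,K_n$ with nested brackets. Each bracket has
a counit $p^*p_*\to\id$. Pull these back to $S_0\times\dots\times S_n$ and apply
them from the outside in. This gives a map
\[
c_B:p_{0n}^*B\to p_{01}^*K_1\otimes\dots\otimes p_{n-1,n}^*K_n .
\]
Disjoint brackets concern different tensor factors, so their order does not matter.
By the definition of the base change and projection maps, and naturality of the
counit, every erasure $e:B\to B'$ satisfies $c_{B'}\circ p_{0n}^*e=c_B$. Hence all
ways of erasing all the inner brackets give the same isomorphism
$B\to[K_1,\dots,K_n]$, namely the adjoint of $c_B$. The edges of the pentagon and
of the triangle are composed of erasures and their inverses, so both diagrams
commute. Now take $S_n=S$ and all other $S_r$ equal to $\gtil$.
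\end{proof}

\begin{lemma}\label{commute}
Let $S\to P$ be a morphism over $\g$, and let
$i:\gtil\times_\g S\to\gtil\times_\g P$ be its base change. For $K\in D(\St)$,
$N\in D(\gtil\times_\g P)$ and $E\in D(\gtil\times_\g S)$ we have
\[
K*i^*N\simeq i^*(K*N),\qquad i_*(K*E)\simeq K*i_*E .
\]
\end{lemma}

\begin{proof}
Let $j:\St\times_\g S\to\St\times_\g P$ be the induced map. It is the base change
of $i$ along both $p_{02}$ and $p_{12}$. Base change and the projection formula
give
\begin{align*}
K*i^*N&\simeq p_{02*}j^*(p_{01}^*K\otimes p_{12}^*N)\simeq i^*(K*N),\\
i_*(K*E)&\simeq p_{02*}j_*(j^*p_{01}^*K\otimes p_{12}^*E)
\simeq p_{02*}(p_{01}^*K\otimes j_*p_{12}^*E)\simeq K*i_*E.\qedhere
\end{align*}
\end{proof}

\subsection{Restriction to coherent sheaves}
We return to $Z=\gtil\times T^*X$. Put $P=\g\times T^*X$, so that
$Z=\gtil\times_\g P$.

\begin{lemma}\label{coherent}
If $K\in D^b(\St)$ and $N\in D^b(Z)$, then $K*N\in D^b(Z)$.
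\end{lemma}

\begin{proof}
The triple product in \eqref{conv} is $\St\times T^*X$. The map $p_{01}$ is flat,
so $p_{01}^*K$ has bounded coherent cohomology. Since $Z$ is smooth, $N$ is a
perfect complex, and so is $p_{12}^*N$. The tensor product therefore has bounded
coherent cohomology. Finally $p_{02}$ is proper, being a base change of $\nu$.
\end{proof}

\section{The action on matrix factorizations}\label{saction}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S\to P$ be the derived zero locus of the invariant function
$(a,\xi)\mapsto\langle a,\mu(\xi)\rangle$. This function pulls back to $w$, so the
base change of $S\to P$ is
\[
i:Z_0=\gtil\times_\g S\longrightarrow\gtil\times_\g P=Z .
\]
By Lemma~\ref{module}, $D(Z_0)$ is a module category over $D^b(\St)$. Fix
$K\in D^b(\St)$. We apply Lemmas~\ref{commute} and~\ref{coherent} twice.

First, an object $E$ lies in $D^b(Z_0)$ if and only if $i_*E$ lies in $D^b(Z)$.
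Since $i_*(K*E)\simeq K*i_*E$, the functor $K*-$ preserves $D^b(Z_0)$.

Second, for $N\in D^b(Z)$ we have $K*i^*N\simeq i^*(K*N)\in\Pcal$. Since $K*-$ is
triangulated, it preserves $\Pcal$.

By the universal property of localization, the action bifunctor and its constraints
descend to $\Dsg(Z_0)=D^b(Z_0)/\Pcal$, where they satisfy the same axioms.
Proposition~\ref{orlov} transports this module structure to $\Dabs(\Coh^G(Z),w)$:
\[
K*\Mcal=F(K*U\Mcal).
\]
Invertible objects act by autoequivalences, so Theorem~\ref{BR} gives the action
of $\Baf$.
\end{proof}

\begin{rem}
The action is given by the expected integral transforms. Let
$q_0,q_1:\St\times T^*X\to Z$ be the two projections, so that $q_0^*w=q_1^*w$. Let
$K$ be a coherent sheaf on $\St$, and write $K$ also for its pull-back to
$\St\times T^*X$. If $\Mcal$ has locally free terms, then in $\Dabs(\QCoh^G(Z),w)$
\[
K*\Mcal\simeq Rq_{0*}(K\otimes q_1^*\Mcal).
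\]
The right side means $\Tot q_{0*}\Jcal^\bullet$, where $\Jcal^\bullet$ is a finite
right resolution of $K\otimes q_1^*\Mcal$ by quasi-coherent factorizations with
$q_{0*}$-acyclic terms.

Indeed, $\St\times_\g S$ is the derived zero locus of $q_0^*w$. As $U\Mcal$ is a
bounded complex of vector bundles on $Z$, the derived tensor product
$p_{01}^*K\otimes p_{12}^*U\Mcal$ is $U(K\otimes q_1^*\Mcal)$. Its direct image is
$\Tot q_{0*}U\Jcal^\bullet$, which folds to $\Tot q_{0*}\Jcal^\bullet$. Folding
inverts quasi-isomorphisms of bounded quasi-coherent modules, by the truncation
argument in Proposition~\ref{orlov}. This proves the formula.

In particular, $\theta_x$ tensors $\Mcal$ with $\Ocal(x)$, and $T_\alpha$ pulls it
back and pushes it forward along $Z\leftarrow\St_\alpha\times T^*X\to Z$.
\end{rem}

\end{document}
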